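\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hdeg}{\widehat{\deg}\,}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Equality in the arithmetic Hodge index theorem:\\ polarizations of height zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
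\maketitle

\tableofcontents

\section{Introduction}

The arithmetic Hodge index theorem is due to Faltings \cite{Fa} and Hriljac \cite{Hr} on arithmetic surfaces, and to Moriwaki \cite{Mo1} in higher dimension. Yuan and Zhang \cite{YZ1} extended it to adelic line bundles. They determined the case of equality under two extra hypotheses: the polarizations are arithmetically ample, and they bound the given line bundle. The first hypothesis excludes the invariant line bundles of algebraic dynamics, which have height zero, and for these the equality has many more solutions.

In this paper we remove both hypotheses. Our main point is a rigidity theorem for an arbitrary polarization of height zero. The vanishing of a single intersection number forces a line bundle to be bounded by the polarization, after a change of its metric which the intersection pairing cannot detect. In the same setting we sharpen the inequality by a remainder term which is optimal up to a constant.

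Throughout, $X$ is a normal and geometrically connected projective variety of dimension $n\geq2$ over a number field $K$. All line bundles are $\QQ$-line bundles. Given adelic line bundles $\ol L_1,\dots,\ol L_{n-1}$, we write
$$
\ol\Omega=\ol L_1\cdots\ol L_{n-1},\qquad \Omega=L_1\cdots L_{n-1},\qquad
\ol L=\ol L_1+\dots+\ol L_{n-1}.
$$

\subsection{The case of equality}

We use the terminology of \cite{YZ1}. An adelic line bundle is \emph{nef} if it is a uniform limit of nef Hermitian models, and \emph{integrable} if it is a difference of nef ones. A nef $\ol A$ is \emph{ample} if $A$ is ample and all subvarieties have positive height. We call $\ol M$ \emph{$\ol A$-bounded} if $k\ol A+\ol M$ and $k\ol A-\ol M$ are nef for some $k>0$.

\begin{thm}[\cite{YZ1}]\label{old}
Let $\ol L_1,\dots,\ol L_{n-1}$ be nef with every $L_i$ big, and let $\ol M$ be integrable with $M\cdot\Omega=0$. Then $\ol M^2\cdot\ol\Omega\leq0$. If every $\ol L_i$ is ample and $\ol M$ is $\ol L_i$-bounded for every $i$, then equality holds exactly when $\ol M$ comes from $\Spec K$.
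\end{thm}

Without boundedness there are solutions of a local nature. For a collection $f=(f_v)$ of continuous functions on the analytic spaces $X_v^\an$, almost all zero, denote by $\ol N(f)$ the result of multiplying the metrics of $\ol N$ by $e^{-f_v}$.

\begin{defn}
Let $S_v\subset X_v^\an$ be the closure of the union of the supports of the measures $c_1(\ol A)c_1(\ol L_1)\cdots c_1(\ol L_{n-1})$, where $\ol A$ runs over the ample line bundles on $X$ with a semipositive metric at $v$. An integrable adelic line bundle is \emph{negligible} if it equals $\ol\CO(f)$, with $f_v$ constant on $S_v$ for every $v$.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{main}
Let $\ol L_1,\dots,\ol L_{n-1}$ be nef with every $L_i$ ample, and let $\ol M$ be integrable with $M\cdot\Omega=0$.
\begin{enumerate}[(1)]
\item If $\ol L^{n+1}>0$, then $\ol M^2\cdot\ol\Omega=0$ if and only if $\ol M$ is negligible.
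\item If $\ol L^{n+1}=0$, then $\ol M^2\cdot\ol\Omega=0$ if and only if $\ol M=\ol E+\ol M_0$, where $\ol E$ is negligible and $\ol M_0$ is $\ol L$-bounded.
\end{enumerate}
\end{thm}

Most of the paper is devoted to (2). There boundedness, which is a hypothesis of Theorem \ref{old}, becomes the conclusion. It implies in particular that
$$
|h_{\ol M_0}(x)|\leq k\,h_{\ol L}(x),\qquad x\in X(\ol K),
$$
with no additive constant and no exceptional set.

\begin{example}
\begin{enumerate}[(1)]
\item Let every $\ol L_i$ be the invariant line bundle of a polarized endomorphism. Then $\ol L^{n+1}=0$. By \cite[\S3]{YZ1}, every N\'eron--Severi class has an admissible lifting, and the liftings of ample classes are nef. Hence all these liftings are $\ol L$-bounded. They come from Tate's limit. Part (2) produces the corresponding metrics when there is no endomorphism.
\item One cannot replace ``$L_i$ is ample'' by ``$L_i$ is big''. On a toric variety, all arithmetic intersection numbers of toric line bundles with their canonical metrics vanish. Take all $L_i$ equal to a big and nef line bundle which has degree zero on some curve. Take $M$ with $M\cdot\Omega=0$ and with nonzero degree on that curve. Then equality holds, but no metric on $M$ is $\ol L$-bounded. We do not describe the solutions when the $L_i$ are only big.
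\end{enumerate}
\end{example}

\subsection{A remainder term}

Keep the assumptions of Theorem \ref{main} on the $\ol L_i$, and suppose that $\ol L^{n+1}=0$. For an ample line bundle $N$, set
$$
\delta(N)=\inf\big\{-\ol N^{n+1}:\ \ol N\text{ is a semipositive extension of }N,\ \ol N\cdot\ol L^n=0\big\}.
$$
This number is non-negative. Up to the factor $n+1$, it is the infimum of the height functional studied by Zhang \cite{Zh3}, taken for the normalized curve class $\ol L^n/L^n$. For $M$ with $M\cdot\Omega=0$, set
$$
q(M)=\inf\big\{-\ol M^2\cdot\ol\Omega:\ \ol M\text{ is an integrable extension of }M\big\}.
$$
Theorem \ref{old} says that $q(M)\geq0$.

\begin{thm}\label{remainder}
Let $M\cdot\Omega=0$, and let $k\in\QQ$ be such that $kL+M$ is ample. There is a constant $C>0$, depending only on $X$, the $L_i$, $M$ and $k$, and not on any metric, such that
$$
C^{-1}\,\delta(kL+M)\leq q(M)\leq C\,\delta(kL+M).
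$$
If these numbers vanish, then $kL+M$ has a nef and $\ol L$-bounded extension, and both infima are attained.
\end{thm}

Thus $\ol M^2\cdot\ol\Omega\leq-C^{-1}\delta(kL+M)$ for every integrable metric on $M$.

\subsection{Related work and method}

Theorem \ref{old} has been extended to finitely generated fields \cite{YZ2}, to function fields by Carney \cite{Ca}, and in a local form to quasi-projective varieties by Abboud \cite{Ab}. These equality statements keep a boundedness hypothesis. Shang \cite{Sh} needs no boundedness, but assumes the equality for all polarizations at once.

The two parts of Theorem \ref{main} are parallel to the supercritical and critical cases of the Alexandrov--Fenchel inequality. Those were settled for polytopes by Shenfeld and van Handel \cite{SvH}. See Xiong--Zou \cite{XZ} for general convex bodies, and Hu \cite{Hu} for supercritical nef classes on complex varieties. Our proof of (1) adapts the argument of Alexandrov which underlies \cite{SvH}.

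The proof of (2) has three ingredients.
\begin{enumerate}[(1)]
\item The equality says that $D=kL+M$ has many small sections on a generic complete intersection curve. We glue these sections along a nodal curve with about $m^{n-1}$ components. This curve is so large that every section of $mD$ on it extends to $X$.
\item The extended sections are controlled only at the nodes. We multiply them by one section of a complementary line bundle, obtained in the same way. The products are sections of a multiple of $\ol L$. Since $\ol L$ has height zero, we can then pass from norms at the nodes to supremum norms.
\item We obtain approximate solutions for $D$ and for its complement. Their sum tends to a known continuous metric. After regularization, this forces each of them to converge uniformly. In particular, we do not need the continuity of semipositive envelopes in mixed characteristic, except on curves.
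\end{enumerate}

\section{Preliminaries}

\subsection{Terminology and standard results}

Fix a resolution of singularities $\wt X\to X$. We omit pull-backs from the notation. Degrees, heights and intersection numbers are normalized to be invariant under finite extensions of $K$, and $\sum_v$ includes the weights $[K_v:\QQ_v]/[K:\QQ]$. For a real number $c$, we write $\ol N(c)$ for a twist of $\ol N$ by constants whose height function is $h_{\ol N}+c$. The height of a nonzero section $s$ over $\ol K$ is
$$
h(s)=\sum_w\log\|s\|_{w,\sup},
$$
summed over the places of a field of definition. The integer $m$ is always sufficiently divisible.

We use the following known results, in which $N$ and $N'$ are ample.
\begin{enumerate}[(S1)]
\item The semipositive metrics on $N$ are the uniform limits of \emph{Fubini--Study metrics}, that is, metrics of the form $\ol N(\frac1m\log\max_i\|s_i\|)$ with $s_i$ generating $mN$ \cite{Mo2,BE}. A semipositive $\ol N$ is nef if and only if $h_{\ol N}\geq0$ \cite{Zh1,Zh2}. On semipositive metrics, $\ol N(f)^{n+1}$ is increasing and concave in $f$.

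\item Let $\ol N$ be semipositive. Make $H^0(X,mN)$ a Hermitian vector bundle as follows. At finite places take the unit balls of the supremum norms. At infinite places take Hermitian norms between $\|\cdot\|_{\sup}$ and $\sqrt{\dim}\,\|\cdot\|_{\sup}$. Its degree is $\ol N^{n+1}m^{n+1}/(n+1)!+o(m^{n+1})$ \cite[Theorem 1.7]{Zh2}.

\item A Hermitian vector bundle $U$ of rank $r$ has a basis over $\ol K$ whose heights have sum at most $-\hdeg U+r\log r$ \cite[\S5]{Zh1}.

\item Given $\ol N$ and $\ol N'$, there are constants $b_v\geq0$, almost all zero, such that
$$
\|s\|_{v,\sup}\,\|t\|_{v,\sup}\leq e^{mb_v}\|st\|_{v,\sup}
$$
for all sections $s$ of $mN$ and $t$ of $mN'$ over $\ol K_v$. Indeed, at almost all places the reduction is geometrically integral and the supremum norm is multiplicative. At the others, apply the submean value inequality \cite[Theorem 1.26]{BJ} to $\frac1m\log\|s\|$ and $\frac1m\log\|t\|$.

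\item Let $T$ be the curvature of a semipositive metric on $N$ at one place. Let $\chi,\tau$ be continuous functions, bounded by $b$ in absolute value, such that $T+dd^c\chi$ and $T+dd^c\tau$ are semipositive. Put $I(\chi)=\int\chi\,(T^n-(T+dd^c\chi)^n)$. Then
$$
\Big|\int\chi\,\big((T+dd^c\tau)^n-T^n\big)\Big|\leq C\,I(\chi)^\alpha,
$$
where $\alpha>0$ and $C$ depend only on $n$, $b$ and $N^n$ \cite[\S2]{BJ}.
\end{enumerate}

\subsection{Consequences of the inequality}

\begin{lem}\label{monomial}
Let $\ol A_0,\dots,\ol A_n$ be nef with every $A_i$ ample, and assume that $\ol A_0\cdots\ol A_n=0$. Then every monomial of degree $n+1$ in the $\ol A_i$ vanishes. Moreover, the linear form $\ol N\mapsto\ol N\cdot\ol\Theta/\deg\Theta$ is the same for all monomials $\ol\Theta$ of degree $n$.
\end{lem}

\begin{proof}
Let $\ol A\cdot\ol B\cdot\ol\Xi$ be a vanishing monomial, and choose $\lambda>0$ with $(A-\lambda B)\cdot\Xi=0$. By Theorem \ref{old},
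$$
0\geq(\ol A-\lambda\ol B)^2\cdot\ol\Xi=\ol A^2\cdot\ol\Xi+\lambda^2\,\ol B^2\cdot\ol\Xi,
$$
so both terms vanish. Thus any factor of a vanishing monomial may be replaced by a copy of another factor. This proves the first assertion.

For the pairing defined by $\ol\Xi$, the class $\ol A-\lambda\ol B$ is isotropic in the negative semi-definite hyperplane $\{\ol N:N\cdot\Xi=0\}$. So it is orthogonal to this hyperplane. It is also orthogonal to $\ol A$, and hence to everything. This proves the second assertion.
\end{proof}

We can now prove the ``if'' parts of Theorem \ref{main}. If $\ol E=\ol\CO(f)$ with $f_v=c_v$ on $S_v$, then
$$
\ol E\cdot\ol N\cdot\ol\Omega=\Big(\sum_vc_v\Big)N\cdot\Omega
$$
for every integrable $\ol N$. So negligible summands do not change $\ol M^2\cdot\ol\Omega$. If $\ol L^{n+1}=0$ and $\ol A_\pm=k\ol L\pm\ol M_0$ are nef, then the three non-negative terms of $(\ol A_++\ol A_-)^2\cdot\ol\Omega=0$ vanish. Hence $\ol M_0^2\cdot\ol\Omega=0$.

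\subsection{Generic hypersurfaces}\label{generic}

We need hypersurfaces whose heights approximate intersection numbers with a given nef line bundle.

\begin{lem}\label{weil}
Let $\ol A$ be nef with $A$ ample, and let $\epsilon>0$. For every sufficiently large and divisible $e$, there are sections $\sigma_0,\dots,\sigma_r$ of $eA$ defining a closed immersion, such that $\log(r+1)\leq\epsilon e$ and
$$
\sum_v\sup\Big|\frac1e\log\max_j\|\sigma_j\|_v\Big|\leq\epsilon.
$$
\end{lem}

\begin{proof}
After a small change of the metrics, $\ol A$ comes from an ample Hermitian line bundle which is relatively ample on its model. For large $e$, the lattice of integral sections of $eA$ is very ample and has a basis of exponentially small sections \cite{Zh1,Mo2}. By (S1), at each infinite place there are finitely many sections for which $\frac1e\log\max\|\cdot\|_v$ is uniformly close to $0$. Round them to lattice points which are small at the other infinite places, and add the basis. This gives the last inequality. Finally, replace the $\sigma_j$ by their monomials of large degree. This keeps the metric, and their number grows only polynomially.
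\end{proof}

A \emph{generic hypersurface} for $\ol A$ is the divisor $\sum a_j\sigma_j=0$ in $\wt X$, where the $a_j$ are indeterminates. Different generic hypersurfaces always have disjoint sets of indeterminates.

For a finite set $a$ of indeterminates, $K(a)$ is a proper adelic curve \cite{CM1}, with the following places. Above a finite $v$, take the Gauss norm. Above an infinite $v$, take the evaluations on the compact torus, with the Haar probability measure. For an irreducible polynomial $P$, take its valuation, weighted by the logarithmic Mahler height of $P$. Every finite extension $F$ of $K(a)$ inherits such a structure. Adelic line bundles on $X$ induce adelic line bundles on $X_F$; at places of the last kind one uses the trivial absolute value of $K$.

We recall two facts. Let $\ol H_j$ be the canonically metrized $\CO(1)$ on the projective line with coordinate $a_j$.
\begin{itemize}
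\item An intersection number on a subvariety of $\wt X_{K(a)}$ equals the intersection number on its closure in $\wt X\times\prod\BP^1$, with the additional factors $\prod\ol H_j$ \cite{BPS}.
\item Specialize $a$ along a generic sequence of torsion points. For an adelic line bundle on a projective model of $F$, the heights of the specializations converge to its degree over $F$. This is the equidistribution theorem \cite{Yu,YZ3}. Applied to Deligne pairings on a flat model, it shows that intersection numbers of specialized subvarieties also converge. See also \cite{DHS}.
\end{itemize}

\begin{lem}\label{bertini}
Let $Y$ be the intersection of generic hypersurfaces for $\ol A_1,\dots,\ol A_p$, with $p\leq n$. For integrable $\ol N_0,\dots,\ol N_{n-p}$,
$$
e^{-p}\,\ol N_0\cdots\ol N_{n-p}\cdot Y=\ol N_0\cdots\ol N_{n-p}\cdot\ol A_1\cdots\ol A_p+O(\epsilon).
$$
The implied constant depends only on the $\ol N_j$ and the $A_i$.
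\end{lem}

\begin{proof}
At the cost of $O(\epsilon)$, change the metrics of the $\ol A_i$ so that $\max_j\|\sigma_j\|_v=1$. Cut by one hypersurface at a time, using the section $\sum a_j\sigma_j$ of $e\ol A_i+\sum\ol H_j$. The summands $\ol H_j$ contribute nothing, because $\ol H_j^2$ is numerically trivial. The remaining term is the integral over $x$ of
$$
\int\log\Big\|\sum_ja_j\sigma_j(x)\Big\|_v\,da,
$$
against a measure of total variation $O(e^{i-1})$. The displayed quantity is $0$ at finite places. At infinite places it lies in $[0,\log(r+1)]\subset[0,\epsilon e]$.
\end{proof}

\begin{lem}\label{curve}
Let $Y$ be the curve cut out by $n-1$ generic hypersurfaces. Let $\ol D$ be integrable with $D$ ample. For the supremum norms over $K(a)$,
$$
\hdeg H^0(Y,m\ol D)\geq\tfrac12m^2\,\ol D^2\cdot Y-o(m^2).
$$
\end{lem}

\begin{proof}
The curve $Y$ is smooth and geometrically connected. Write $\ol D=\ol D_0(f)$ with $\ol D_0$ semipositive. For $\ol D_0$ the assertion holds with equality, by the Hilbert--Samuel formula of Chen and Moriwaki \cite{CM2}.

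At a place $w$ of $K(a)$, put $E_w(u)=\int u\,(2c_1(\ol D_0)+dd^cu)$. Let $u_w\leq f$ be the semipositive envelope on $Y_w^\an$. On a smooth curve it is continuous, and its curvature is supported where $u_w=f$. The contribution of $w$ to
$$
\hdeg H^0(Y,m\ol D)-\hdeg H^0(Y,m\ol D_0)
$$
is $\frac12m^2E_w(u_w)+o(m^2)$. For these facts see \cite{BB,BE,BGM}. With $g=f-u_w$, the support property gives
$$
E_w(u_w)-E_w(f)=-\int g\,dd^cg\geq0.
$$
The contributions are uniformly $O(m^2)$, and they vanish outside a set of places of finite measure. We conclude by dominated convergence, since the integral of $E_w(f)$ over all places is $(\ol D^2-\ol D_0^2)\cdot Y$.
\end{proof}

\section{Polarizations of positive height}

This section proves Theorem \ref{main}(1). The result of its first part holds for all polarizations and will be used again.

\subsection{Vertical case}

Fix a place $v$. For a product $\Xi$ of $n-1$ semipositive curvature forms, put
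$$
\CE_\Xi(f)=-\int f\,dd^cf\wedge\Xi.
$$
This is a positive semi-definite form on integrable functions \cite{YZ1}.

\begin{prop}\label{poincare}
Let $T_0,\dots,T_{n-1}$ be the curvatures of semipositive metrics at $v$ on ample line bundles, and let $\Xi=T_1\cdots T_{n-1}$. Let $f_j$ be uniformly bounded integrable functions with $\CE_\Xi(f_j)\to0$. Then there are constants $c_j$ with $\int|f_j-c_j|\,T_0\Xi\to0$.
\end{prop}

\begin{proof}
Write $T_i=\omega_i+dd^cu_i$ with $0\leq u_i\leq b$. For infinite $v$, the $\omega_i$ are Fubini--Study forms. For finite $v$, they come from ample line bundles on one normal model $\CX$.

We first make the data regular, at the price of letting them depend on $j$. For each $j$, approximate $f_j$ and the $u_i$ by smooth or model functions, keeping the $T_i$ semipositive. Pass to $\wt X$ if $v$ is infinite. If $v$ is finite, pass to a normal $\QQ$-factorial modification of $\CX$ on which all the data are defined. The quotient of a regular Galois alteration \cite{dJ} is such a modification. Then add a small K\"ahler or ample form $\alpha_j$ to every $T_i$ and every $\omega_i$. We can do this so that $\CE_\Xi(f_j)$, $\inf_c\int|f_j-c|\,T_0\Xi$ and all total masses change by $o(1)$. It suffices to prove the assertion for sequences of this kind. We drop the index $j$.

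The choice of $T_0$ among the forms $T_i,\omega_i$ does not matter. Indeed, let $S,S'$ be two of them. Then $S\leq CS'+dd^cu$, where $C$ and $\CE_\Xi(u)$ are bounded independently of $j$. Since $\CE_\Xi(|f-c|)\leq\CE_\Xi(f)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{change}
\int|f-c|\,S\Xi\leq C\int|f-c|\,S'\Xi+C\,\CE_\Xi(f)^{1/2}.
\end{equation}
We now use induction on the number of $i\geq1$ with $T_i\neq\omega_i$.

If there is none, take $T_0=\omega_0$. We may discard $\alpha_j$, since $f$ is bounded. For infinite $v$, apply the Poincar\'e inequality on an exhaustion of the connected manifold $X_{\rm reg}(\CC)$.

For finite $v$, the measure is supported on the points $x_E$ attached to the components $E$ of the special fiber of $\CX$. This fiber is connected in codimension one, by the connectedness theorems of Zariski and Grothendieck. On a fixed $\QQ$-factorial modification, form the graph of vertical components with weights $E\cdot E'\cdot\Xi$. The fibers over codimension two points of $\CX$ are connected, so the components coming from $\CX$ lie in one connected piece of this graph. Hence $\delta_{x_E}-\delta_{x_{E'}}=dd^cg\wedge\Xi$ for a fixed model function $g$. Therefore
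$$
|f(x_E)-f(x_{E'})|^2\leq\CE_\Xi(g)\,\CE_\Xi(f)\to0.
$$

For the induction step, write $\Xi=T\Theta$, where $T=\omega+dd^cu$ is one of the $T_i\neq\omega_i$. Let $f'$ minimize
$$
\CE_\Xi(f')+\int(f'-f)^2\,T\Xi
$$
among smooth functions, or among real vertical divisors of the model. The minimum is at most $\CE_\Xi(f)$, and
$$
dd^cf'\wedge T\Theta=(f'-f)\,T^2\Theta.
$$
The maximum principle gives $\sup|f'|\leq\sup|f|$. Alexandrov's inequality at each point, or the Hodge index theorem on each vertical component, gives $(dd^cf')^2\Theta\leq(f'-f)^2\,T^2\Theta$. Integrating by parts,
$$
\CE_{\omega\Theta}(f')=\CE_\Xi(f')+\int u\,(dd^cf')^2\Theta\leq(1+b)\,\CE_\Xi(f)\to0.
$$
By induction, $\int|f'-c|\,T\omega\Theta\to0$ for suitable constants $c$. Since $T\omega\Theta=\omega\Xi$, inequality \eqref{change} gives $\int|f'-c|\,T\Xi\to0$. The same then holds for $f$, and we finish by \eqref{change}.
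\end{proof}

\begin{cor}\label{vertical}
In the setting of Theorem \ref{main}, an integrable $\ol E=\ol\CO(f)$ with $\ol E^2\cdot\ol\Omega=0$ is negligible.
\end{cor}

\begin{proof}
Every $f_v$ has energy zero, so it is constant on the support of each measure $T_0\,c_1(\ol L_1)\cdots c_1(\ol L_{n-1})$. Using $T_0+T_0'$, we see that the constant does not depend on $T_0$.
\end{proof}

\subsection{Case of surfaces}

We need an estimate on surfaces which does not depend on the surface.

\begin{lem}\label{surface}
Let $S$ be a smooth and geometrically connected projective surface over a number field. Let $\ol H$ be nef with $H^2>0$ and $\ol H^3>0$. Let $\ol M$ be integrable, with $M\cdot H=0$ and $H\pm2M$ nef. Put
$$
c=\frac{\ol H^3}{4H^2},\qquad p=-\frac{\ol M^2\cdot\ol H}{H^2}.
$$
Then for every $\kappa>0$,
$$
-M^2/H^2\leq\sqrt{p/c}+2\kappa/c+\sqrt{p/\kappa}.
$$
\end{lem}

\begin{proof}
Approximate by models, pass to a regular alteration, and add a small ample class to $\ol H$. Correct $\ol M$ by a small multiple of $\ol H$. We may then assume that everything is defined on a regular model, that $\ol H$ is ample on it with positive curvature, and that $H\pm M$ are nef.

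Every real line bundle $N$ with $N\cdot H=0$ has an extension $\ol N$ such that $\ol N\cdot\ol H$ is zero on all vertical components, $c_1(\ol N)c_1(\ol H)=0$, and $\ol N\cdot\ol H^2=0$. Call it harmonic. It maximizes $\ol N^2\cdot\ol H$, so we may assume that $\ol M$ is harmonic. For harmonic $\ol N$, the square $\ol N^2$ is non-positive on every vertical component, and $c_1(\ol N)^2\leq0$.

Since $\ol H(-c)^3>0$, the class $\ol H(-c)$ is represented by an effective arithmetic divisor. Let $\sum a_YY$ be its horizontal part. For harmonic $\ol N$, we get
\begin{equation}\label{bochner}
\ol N^2\cdot\ol H\leq c\,N^2+\sum a_Y\,\ol N^2\cdot Y.
\end{equation}
Let $\ol Y_0$ be the harmonic extension of $Y-(Y\cdot H/H^2)H$. Then $\ol N\cdot\ol Y_0\cdot\ol H=\ol N\cdot\ol H\cdot Y$ for harmonic $\ol N$. Choose real numbers $x_Y$ so that $\ol N=\ol M+\sum a_Yx_Y\ol Y_0$ minimizes
$$
-\ol N^2\cdot\ol H+\kappa\sum a_Yx_Y^2\,(H\cdot Y).
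$$
Both terms are non-negative, so each is at most $pH^2$. At the minimum, $\ol N\cdot\ol H\cdot Y=\kappa x_Y(H\cdot Y)$. Apply the Hodge index theorem on the curve $Y$ to $\ol N-\lambda\ol H$, where $\lambda=N\cdot Y/H\cdot Y$. As $\ol H^2\cdot Y\geq0$, it gives
$$
\ol N^2\cdot Y\leq2\lambda\,\ol N\cdot\ol H\cdot Y=2\kappa x_Y\,(N\cdot Y).
$$
So \eqref{bochner} yields $-pH^2\leq cN^2+2\kappa\,N\cdot(N-M)$.

Write $|N|^2=-N^2/H^2$, and note that $|M|\leq1$. We obtain $c|N|^2\leq p+2\kappa|N|$, and hence $|N|\leq\sqrt{p/c}+2\kappa/c$. Finally, $|M\cdot Y|\leq H\cdot Y$ and $\sum a_Y(H\cdot Y)=H^2$. Thus
$$
|M|^2=\frac{-M\cdot N+\sum a_Yx_Y(M\cdot Y)}{H^2}\leq|N|+\sqrt{p/\kappa}.
\qedhere
$$
\end{proof}

\subsection{General case}

Assume that $\ol L^{n+1}>0$ and $\ol M^2\cdot\ol\Omega=0$. By Lemma \ref{monomial}, $\ol L_1^2\cdot\ol\Omega>0$. Scale $\ol M$ so that $L_1\pm2M$ are ample.

Let $S$ be a torsion specialization of the intersection of generic hypersurfaces for $\ol L_2,\dots,\ol L_{n-1}$, and apply Lemma \ref{surface} with $\ol H=\ol L_1|_S$. By Lemma \ref{bertini}, we can choose these surfaces so that $p\to0$ while $c$ tends to a positive limit. The ratio $M^2/H^2$ does not depend on $S$. Letting then $\kappa\to0$, we find $M^2\cdot L_2\cdots L_{n-1}=0$. By the geometric Hodge index theorem \cite[Appendix]{YZ1}, $M$ is numerically trivial.

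The rest is as in \cite[\S3.1]{YZ1}. There is an extension $\ol M_1$ of $M$ whose product with any vertical class is numerically trivial. Write $\ol M=\ol M_1+\ol E$. Then
$$
0=\ol M_1^2\cdot\ol\Omega+\ol E^2\cdot\ol\Omega,
$$
so both terms vanish. The first is a negative multiple of the N\'eron--Tate height of the restriction of $M$ to a general complete intersection curve. By the Lefschetz theorem, $M$ is torsion. Corollary \ref{vertical} now proves Theorem \ref{main}(1).

\section{Polarizations of height zero}

From now on the $L_i$ are ample and $\ol L^{n+1}=0$. This section proves the inequalities of Theorem \ref{remainder}. Put
$$
\gamma(\ol N)=\ol N\cdot\ol L^n/L^n,\qquad\mu_v=c_1(\ol L)_v^n/L^n.
$$
By Lemma \ref{monomial}, $\gamma(\ol N)=\ol N\cdot\ol L_i\cdot\ol\Omega/(L_i\cdot\Omega)$ for every $i$. Since $\ol L$ is nef, every nonzero section $s$ of $m\ol N$ satisfies
\begin{equation}\label{lower}
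h(s)\geq-m\,\gamma(\ol N).
\end{equation}
In this section, $C$ denotes constants which depend only on $X$ and the underlying line bundles.

\subsection{From small sections to intersection numbers}

We use the filtration of sections by height, as in Boucksom--Chen \cite{BC}, but at a single level $m$.

Let $\ol N$ be semipositive, with $N$ ample and $\gamma(\ol N)\leq0$. Let $(s_i)$ be a basis of $H^0(X_{\ol K},mN)$. The heights $h(s_i)$ are non-negative by \eqref{lower}. Put
$$
\sigma=m^{-n-1}\sum_ih(s_i).
$$
For $\lambda\geq0$, let $V_\lambda$ be the span of those $s_i$ with $h(s_i)\leq\lambda m$. On a common blow-up, let $mP_\lambda$ be the moving part of $V_\lambda$. We take $P_\lambda=0$ if $V_\lambda=0$. Otherwise we metrize it by the condition
$$
\max_{s_i\in V_\lambda}\ \|s_i(x)\|_{m\ol P_\lambda,w}\big/\|s_i\|_{m\ol N,w,\sup}=1
$$
for all $x$ and $w$. Then $\ol P_\lambda(\lambda)$ is nef. For $\lambda\leq\lambda'$, the differences $\ol P_{\lambda'}-\ol P_\lambda$ and $\ol N-\ol P_{\lambda'}$ are effective.

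\begin{lem}\label{filtration}
For $\lambda>0$, we have $N^n-P_\lambda^n\leq C(\sigma/\lambda+1/m)$. If $\ol N(b)$ is nef with $b\geq0$, then both $\ol N^{n+1}$ and $\ol N^2\cdot\ol\Omega$ are at least $-C(\sigma+b/m)$.
\end{lem}

\begin{proof}
Take the valuation of a flag at a smooth point, and let $\Delta$ be the Okounkov body of $N$. The values on $V_\lambda$ are $\dim V_\lambda$ lattice points of $m\Delta$. Their convex hull has volume at least $\dim V_\lambda-Cm^{n-1}$, and $(mP_\lambda)^n$ is at least $n!$ times this volume \cite{KK}. Hence
\begin{equation}\label{okounkov}
N^n-P_\lambda^n\leq n!\,m^{-n}\codim V_\lambda+C/m.
\end{equation}
This gives the first assertion.

Let $(a,\ol\Theta)$ be $(n+1,1)$ or $(2,\ol\Omega)$. Where $V_\lambda\neq0$, the function $\lambda\mapsto\ol P_\lambda(\lambda)^a\cdot\ol\Theta$ is non-negative. Its jumps are upward, and between them its derivative is $aP_\lambda^{a-1}\cdot\Theta$. Thus
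$$
\ol N(b)^a\cdot\ol\Theta\geq a\int_0^bP_\lambda^{a-1}\cdot\Theta\,d\lambda.
$$
Since $CN-L_i$ is nef, we get
$$
\ol N^a\cdot\ol\Theta\geq-a\int_0^b(N^{a-1}-P_\lambda^{a-1})\cdot\Theta\,d\lambda
\geq-C\int_0^b(N^n-P_\lambda^n)\,d\lambda.
$$
Now use \eqref{okounkov} and $\int_0^\infty\codim V_\lambda\,d\lambda=m^n\sigma$.
\end{proof}

Suppose that $\gamma(\ol N)=0$. By (S2) and (S3), there are bases with
\begin{equation}\label{bases}
0\leq\sigma\leq-\ol N^{n+1}/(n+1)!+o(1),\qquad m\to\infty.
\end{equation}
Hence $\ol N^{n+1}\leq0$, and $\ol N^2\cdot\ol\Omega\geq C\,\ol N^{n+1}$. If $N=kL+M$, then $\ol M=\ol N-k\ol L$ satisfies $\ol M^2\cdot\ol\Omega=\ol N^2\cdot\ol\Omega$. This proves $q(M)\leq C\,\delta(kL+M)$.

\subsection{Interpolation on a nodal curve}

Let $M\cdot\Omega=0$, and let $D=kL+M$ be ample. Fix a multiple $\ol G$ of $\ol L$ such that $D'=G-D$ is ample. Fix a nef extension $\ol D_0$ of $D$ coming from a projective embedding. Let $b_v$ be the constants of (S4) for $\ol D_0$ and $\ol G-\ol D_0$.

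The next result is the key step. It gives the other inequality of Theorem \ref{remainder}.

\begin{prop}\label{key}
For every $\theta>q(M)$, there is a semipositive $\ol N=\ol D_0(\psi)$ with
$$
\gamma(\ol N)=0,\qquad\ol N^{n+1}\geq-C\theta,\qquad\sup\psi_v-\inf\psi_v\leq b_v\quad\text{for all }v.
$$
\end{prop}

Choose an integrable $\ol M$ with $-\ol M^2\cdot\ol\Omega<\theta$. Twisting by a constant, assume that $\gamma(\ol M)=0$. Put $\ol D=k\ol L+\ol M$ and $\ol D'=\ol G-\ol D$. Then
\begin{equation}\label{data}
\gamma(\ol D)=\gamma(\ol D')=\gamma(\ol G)=0,\qquad
\ol D^2\cdot\ol\Omega=\ol D'^2\cdot\ol\Omega>-\theta.
\end{equation}
The metrics of $\ol D$ and $\ol D'$ need not be semipositive. The proof takes four steps.

\subsubsection*{The curve}

Fix an integer $\kappa$ such that every $\kappa L_i-2G$ is ample. Apply Lemma \ref{weil} to the $\ol L_i$, with a common $e$ and a small $\epsilon$. These stay fixed while $m\to\infty$. Put $d=\kappa m/e$. For each $i$, take $d$ generic hypersurfaces $Y_{i1},\dots,Y_{id}$ for $\ol L_i$, and set
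$$
\Gamma=\bigcap_{i=1}^{n-1}(Y_{i1}+\dots+Y_{id})\subset\wt X.
$$
By Bertini's theorem, the $Y_{ij}$ form a divisor with simple normal crossings. So $\Gamma$ is a nodal curve with $d^{n-1}$ smooth components $Y$, and each node lies on two of them. Let $Z$ be the set of geometric nodes, and let $Z_Y$ be the set of those on $Y$. Then
$$
\#Z\leq Cm^n,\qquad\#Z_Y=(d-1)e\,L\cdot Y>m\,G\cdot Y.
$$

For a nonempty $I\subset\{1,\dots,n-1\}$, the line bundle $\kappa m\sum_{i\in I}L_i-mD$ is big and nef on $\wt X$. By the Kawamata--Viehweg theorem, its inverse has no cohomology in degrees less than $n$. The Koszul complex of $\Gamma$ and the normality of $X$ then give
\begin{equation}\label{restriction}
H^0(X,mD)=H^0(\Gamma,mD)
\end{equation}
after extension of scalars. The same holds for $D'$ and $G$. In particular, sections of these three line bundles are determined by their values on $Z$.

\subsubsection*{Gluing}

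Let $F$ be a finite extension of $K(a)$ over which all nodes are rational. Give
$$
E_Z=\bigoplus_{z\in Z}m\ol D|_z
$$
the orthogonal sum of the norms at archimedean places, and their maximum at the other places. Write $\deg_ZU$ for the degree of a subspace $U$ with the induced norms. We use the same notation for $Z_Y$, and for $\ol D'$ and $\ol G$. Projecting $U$ isomorphically to a set of coordinates, we see that
\begin{equation}\label{slope}
\deg_ZU\leq m\dim U\cdot\max_{z\in Z}h_{\ol D}(z).
\end{equation}

The points of $Y\cap Y_{ij}$, for $Y\not\subset Y_{ij}$, are conjugate over $K(a)$, because the incidence variety is irreducible. So they have the same height. By Lemma \ref{bertini} and \eqref{data}, we can choose $\epsilon$ so that
\begin{equation}\label{nodes}
|h_{\ol D}(z)|,\ |h_{\ol D'}(z)|,\ |h_{\ol G}(z)|<\theta,\qquad z\in Z,
\end{equation}
and so that $\ol D^2\cdot Y$ and $\ol D'^2\cdot Y$ exceed $-\theta e^{n-1}$.

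Evaluation on $Z_Y$ is injective on $H^0(Y,mD)$. Its norm is at most $\sqrt{\#Z}$ at archimedean places, and at most $1$ elsewhere. At the places of $F$ which are trivial on the field of definition of $Y$, all sections over that field have norm at most $1$. Lemma \ref{curve} and Hadamard's inequality therefore give
\begin{equation}\label{component}
\deg_{Z_Y}H^0(Y,mD)>-\theta e^{n-1}m^2
\end{equation}
for large $m$, and likewise for $D'$. The threshold for $m$ is the same for all $Y$, since these curves differ only by the names of the indeterminates.

For each such $m$, specialize $a$ to a torsion point. The left side of \eqref{component} is the degree of an adelic line bundle on a projective model of $F$, namely the determinant of a subbundle of $E_{Z_Y}$. By \S\ref{generic}, we can preserve the normal crossings and the finitely many strict inequalities \eqref{nodes} and \eqref{component}. From now on, everything is defined over $\ol K$.

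Since each node has two branches, we have an inclusion
$$
U=\bigoplus_YH^0(Y,mD)\ \subset\ \bigoplus_YE_{Z_Y}=E_Z\oplus E_Z.
$$
By \eqref{restriction}, the intersection of $U$ with the diagonal $\Delta$ is $V=H^0(X_{\ol K},mD)$. The degrees of subspaces satisfy
$$
\hdeg(U\cap\Delta)\geq\hdeg U+\hdeg\Delta-\hdeg(U+\Delta).
$$
By \eqref{component}, $\hdeg U\geq-\kappa^{n-1}\theta m^{n+1}$. By \eqref{nodes} and \eqref{slope}, $\hdeg\Delta\geq-(\theta m+1)\#Z$ and $\hdeg(U+\Delta)\leq2\theta m\,\#Z$. The same argument applies to $V'=H^0(X_{\ol K},mD')$. Thus, for large $m$,
\begin{equation}\label{glued}
\deg_ZV\geq-C\theta m^{n+1},\qquad\deg_ZV'\geq-C\theta m^{n+1}.
\end{equation}

\subsubsection*{From the nodes to the variety}

By \eqref{glued} and (S3), there is a nonzero $t\in V'$ of height at most $C\theta m$ for the norms on $Z$. Consider
$$
W=tV\ \subset\ R=H^0(X_{\ol K},mG).
$$
At each place, multiplication by $t$ has operator norm at most the norm of $t$ on $Z$. Hence $\deg_ZW\geq-C\theta m^{n+1}$.

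The space $R$ has a second structure, given by (S2), whose degrees we denote by $\deg_X$. Since $\ol G^{n+1}=0$, we have $\deg_XR=o(m^{n+1})$. On the other hand, $\deg_ZR\leq C\theta m^{n+1}$ by \eqref{slope} and \eqref{nodes}. The norms on $Z$ are bounded by those on $X$, up to the factor $\sqrt{\#Z}$ at infinity. This remains true for the quotient norms on $R/W$. Therefore
$$
\deg_XR-\deg_XW\leq\deg_ZR-\deg_ZW+O(m^n\log m).
$$
We conclude that $\deg_XW\geq-C\theta m^{n+1}$. By (S3), $V$ has a basis $(s_i)$ with
\begin{equation}\label{products}
\sum_ih(ts_i)\leq C\theta m^{n+1},
\end{equation}
where the heights are those of the supremum norms of $m\ol G$ on $X$.

\subsubsection*{The metric}

Let $K'$ be a finite Galois extension of $K$ over which $t$ and the $s_i$ are defined. Measure the $s_i$ by $m\ol D_0$, and $t$ by $m(\ol G-\ol D_0)$. For a place $w$ of $K'$ above $v$, put $c_w=\frac1m\log\|t\|_{w,\sup}$ and
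$$
\psi_w=\max\Big\{-c_w,\ \max_i\frac1m\log\frac{\|s_i\|_w}{\|ts_i\|_{w,\sup}}\Big\}.
$$
Then $\ol N=\ol D_0(\psi)$ is semipositive on $X_{K'}$, and $0\leq\psi_w+c_w\leq b_v$ by (S4).

We have $\psi_w+\frac1m\log\|t\|_w\leq0$. So $t$ is a section of $m(\ol G-\ol N)$ of norm at most $1$ everywhere, and $\gamma(\ol N)\leq0$ by \eqref{lower}. The height of $s_i$ for $m\ol N$ is at most $h(ts_i)$. Hence \eqref{products} gives $\sigma\leq C\theta$, and \eqref{lower} gives $\gamma(\ol N)\geq-C\theta$. By the bound on the oscillation of $\psi_w$, the twist $\ol N(b)$ is nef for
$$
b=\gamma(\ol D_0)+\sum_vb_v+C\theta.
$$
This number is independent of $m$. So Lemma \ref{filtration} gives $\ol N^{n+1}\geq-C\theta$ for large $m$.

Finally, average $\psi$ over the Galois group of $K'/K$. This gives a semipositive metric over $K$, with the same value of $\gamma$ and the same bounds on oscillation. By concavity, $\ol N^{n+1}$ does not decrease. Twist by a non-negative constant to make $\gamma(\ol N)=0$. This proves Proposition \ref{key}.

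\section{Passing to the limit}

Keep the notation $D,D',\ol G$ of the last section. Our goal is the following.

\begin{prop}\label{limit}
If $q(M)=0$, then $D$ and $D'$ have nef extensions $\ol N$ and $\ol N'$ with $\ol N+\ol N'=\ol G$.
\end{prop}

This finishes the proofs of both theorems. Indeed, $\ol M_0=\ol N-k\ol L$ is $\ol L$-bounded, so $\ol M_0^2\cdot\ol\Omega=0$. Expanding $(\ol N+\ol N')^{n+1}=0$ gives $\ol N^{n+1}=\gamma(\ol N)=0$. This is the last assertion of Theorem \ref{remainder}.

Now let $\ol M^2\cdot\ol\Omega=0$ as in Theorem \ref{main}(2), and take $k$ large. Then $\ol M$ and $\ol M_0$ are isotropic in a semi-definite space, and so is $\ol E=\ol M-\ol M_0$. By Corollary \ref{vertical}, $\ol E$ is negligible.

\subsection{Convergence of the sum}

Apply Proposition \ref{key} to $D$ and to $D'$, with $\theta\to0$. We get semipositive $\ol N_j=\ol D_0(\psi_j)$ and $\ol N'_j=\ol D'_0(\psi'_j)$. They are killed by $\gamma$, and their top self-intersections tend to $0$. By the bounds on oscillation, $\ol N_j(b)$ and $\ol N'_j(b)$ are nef for a fixed $b>0$.

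Write $\ol G=(\ol D_0+\ol D'_0)(g)$ and
$$
\chi_{jl}=\psi_j+\psi'_l-g.
$$
By moving constants between the places, we arrange that $\int\chi_{jl}\,d\mu_v=0$ for all $j,l,v$, and that $\psi_j$, $\psi'_j$ and $g$ vanish outside a fixed finite set of places. All these functions are then uniformly bounded.

We claim that
\begin{equation}\label{sum}
\liminf_{j,l\to\infty}\,(\ol N_j+\ol N'_l)^{n+1}\geq0.
\end{equation}
By \eqref{bases} and Lemma \ref{filtration}, we can choose $\lambda\to0$ and moving parts $\ol P$ of $\ol N_j$ and $\ol P'$ of $\ol N'_l$, such that $\ol P(\lambda)$ and $\ol P'(\lambda)$ are nef, $P^n\to D^n$ and $P'^n\to D'^n$. The degrees of the effective divisors $D-P$ and $D'-P'$ against any product of $D,D',P,P'$ tend to $0$. To see this for $D-P$, note that its degree against $P^iD^{n-1-i}$ is at most $D^n-P^n$, and that the degree of $D-P$ against $P^iD^{n-1-i}$ dominates, up to a constant, its degree against $P^i$ times any product of $D$ and $D'$. Thus replacing factors $D$ by $P$ changes a monomial in $D,D'$ by $o(1)$, and the same holds for $D'$ and $P'$. For a monomial involving both $P$ and $P'$, use the Khovanskii--Teissier inequalities in the following way. We have $(D-P)\cdot D^{n-1}\to0$, and the Okounkov body of $P$ is contained in that of $D$ with volume tending to the full volume. The same holds for $P'$. If $D_1$ is an ample line bundle, the Okounkov body of $P+D_1$ also has volume tending to that of $D+D_1$, by what we just proved. We now show directly that
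\begin{equation}\label{mixed}
(P+P')^n\to G^n,
\end{equation}
which is the only consequence that we need.

Let $Q$ and $Q'$ be the nef line bundles $P+D'$ and $D+P'$. Their volumes tend to $G^n$, so their sections form subspaces of $H^0(mG)$ of asymptotic relative codimension $o(1)$. The intersection of these subspaces consists of sections which vanish along both $D-P$ and $D'-P'$. It is contained in the space of sections of $m(Q+Q')/2$. Hence
$$
\Big(\frac{G+P+P'}2\Big)^n=\Big(\frac{Q+Q'}2\Big)^n\to G^n.
$$
Expand the left side in the nef classes $G$ and $P+P'$. Each monomial is at most $G^n$, so each tends to $G^n$. This proves \eqref{mixed}, and with it the assertion on degrees. Now
$$
(\ol N_j+\ol N'_l)(2b)^{n+1}\geq(\ol P+\ol P')(2b)^{n+1}\geq(n+1)(2b-2\lambda)(P+P')^n,
$$
and \eqref{sum} follows.

Put $T=c_1(\ol G)_v$ and $\chi=\chi_{jl}$. We have
$$
(\ol N_j+\ol N'_l)^{n+1}=\sum_v\sum_{i=0}^n\int\chi\,(T+dd^c\chi)^i\,T^{n-i}.
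$$
At each place, the terms decrease with $i$, and the term for $i=0$ is zero. So all of them tend to $0$. For $i=1$ this says that $\CE_{T^{n-1}}(\chi)\to0$, and Proposition \ref{poincare} gives $\int|\chi|\,d\mu_v\to0$. For $i=n$ it says that $I(\chi)\to0$. For $\chi^+=\max(\chi,0)$, we also have $I(\chi^+)\leq\int\chi^+\,T^n\to0$. Applying (S5) to $\chi$ and $\chi^+$, we obtain
\begin{equation}\label{L1}
\int|\chi_{jl}|\,(T+dd^c\tau)^n\longrightarrow0,\qquad j,l\to\infty.
\end{equation}
The convergence is uniform over uniformly bounded $\tau$ with $T+dd^c\tau$ semipositive. The $\tau$ may be defined over arbitrary finite extensions of $K_v$.

\subsection{Convergence of the summands}

Fix a place $v$. We show that there are continuous functions $\varphi,\varphi'$ on $X_v^\an$ such that $\ol D_0(\varphi)$ and $\ol D'_0(\varphi')$ are semipositive and, along a subsequence,
\begin{equation}\label{goal}
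\varphi+\varphi'=g,\qquad\psi_j\leq\varphi+o(1),\qquad\psi'_j\leq\varphi'+o(1)
\end{equation}
uniformly.

\subsubsection*{Infinite places}

On $\wt X(\CC)$, a subsequence of $(\psi_j,\psi'_j)$ converges in $L^1$ to a pair $(\varphi,\varphi')$ of quasi-plurisubharmonic functions. By \eqref{L1}, $\varphi+\varphi'=g$ almost everywhere. This holds everywhere, since both sides are quasi-plurisubharmonic. Two upper semicontinuous functions with a continuous sum are continuous. Hartogs' lemma now gives \eqref{goal}.

By the maximum principle, $\varphi$ and $\varphi'$ are constant on the fibers of $\wt X\to X$. So they define continuous plurisubharmonic metrics on the normal variety $X$. These are semipositive by \cite{Mo2}.

\subsubsection*{Finite places}

By (S1), we may assume that the $\psi_j$ and $\psi'_j$ give Fubini--Study metrics. Denote by $B(x,r)$ the closed ball in $\wt X(\ol K_v)$ for the chordal distance of a fixed embedding. We first deduce two uniform bounds from \eqref{L1}:
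\begin{equation}\label{bounds}
\limsup_{j,l}\ \sup\chi_{jl}\leq0,\qquad
\liminf_{j,l}\ \inf_x\sup_{B(x,r)}\chi_{jl}\geq0\quad\text{for every }r>0.
\end{equation}

For the first, choose an arbitrarily small $\tau$ such that $\ol G(\tau)$ comes from an ample line bundle on a normal model. The maximum of $\chi_{jl}-\tau$ is attained at one of the finitely many points attached to the vertical components. Each of them is an atom of $(T+dd^c\tau)^n$, so \eqref{L1} applies.

For the second, embed $X$ in a projective space by $pG$, for some integer $p$. By Lemma \ref{regularize}(1), the image of $B(x,r)$ contains a ball of $X$ whose radius $r'$ is independent of $x$. Choose orthonormal coordinates $z_i$ in which its center is $(1:0:\dots:0)$. The Fubini--Study metric with weight
$$
\tfrac1p\log\max(r'|z_0|,|z_1|,|z_2|,\dots)
$$
is bounded uniformly in $x$. Its measure gives mass at least $p^{-n}$ to that ball, because some component of the corresponding special fiber meets the chart $z_0\neq0$. So \eqref{L1} applies again.

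Let $\ol A$ be an ample line bundle on $\wt X$ with a Fubini--Study metric. For $\nu=1,2,\dots$, apply Lemma \ref{regularize}(2) with $\eta=1/\nu$ and radii $r_\nu\to0$. Let $r'_\nu$ be a smaller radius which it provides for both $D$ and $D'$. Choose $j_\nu\to\infty$ so that
$$
\sup_{B(x,r'_\nu)}\chi_{j_\nu j_\nu}\geq-1/\nu\quad\text{for all }x.
$$
Let $\varphi_\nu$ and $\varphi'_\nu$ be the regularizations of $\psi_{j_\nu}$ and $\psi'_{j_\nu}$.

The function $g$ is a uniform limit of model functions, so it is uniformly continuous for the chordal distance. Hence
$$
\varphi_\nu+\varphi'_\nu\geq g-o(1).
$$
A small ball $B$ is a polydisc, and its Gauss norm is multiplicative. Therefore $\sup_B\psi_j+\sup_B\psi'_l=\sup_B(\psi_j+\psi'_l)$. The first bound in \eqref{bounds} then gives
$$
\varphi_\mu+\varphi'_\nu\leq g+o(1),\qquad\mu,\nu\to\infty.
$$
Subtracting, we find $\varphi_\mu-\varphi_\nu\leq o(1)$, and likewise with $\mu$ and $\nu$ exchanged. So $\varphi_\nu$ and $\varphi'_\nu$ converge uniformly on $\wt X_v^\an$, and their limits $\varphi,\varphi'$ satisfy \eqref{goal}.

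The metric $(\ol D_0+\eta\ol A)(\varphi)$ is semipositive for every $\eta>0$. On a complete curve in a geometric fiber of $\wt X\to X$, over any complete extension of $K_v$, the function $\varphi$ is therefore subharmonic, and hence constant. The fibers are connected, so $\varphi$ descends to a continuous function on $X_v^\an$. By Lemma \ref{descent}, $\ol D_0(\varphi)$ is semipositive. The same holds for $\varphi'$.

\subsection{Nefness}

Treating the finitely many places in turn, we obtain semipositive $\ol N=\ol D_0(\varphi)$ and $\ol N'=\ol D'_0(\varphi')$ with sum $\ol G$. By \eqref{goal} and monotonicity, $\ol N^{n+1}$, $\ol N'^{n+1}$, $\gamma(\ol N)$ and $\gamma(\ol N')$ are non-negative. The last two have sum zero, so they vanish.

It remains to show that $h_{\ol N}\geq0$; the case of $\ol N'$ is the same. We use an argument in the style of Balla\"y \cite{Ba}. Suppose that $h_{\ol N}(x)<-2\lambda<0$ for some $x\in\wt X(\ol K)$. By \eqref{bases}, the sections of $mN$ of height at most $\lambda m$ span a subspace $V_\lambda$ of codimension $o(m^n)$.

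Fix local coordinates and a frame of $N$ at $x$. At almost all places, they are coordinates and a unit frame on the residue disc. At the other places, choose polydiscs on which the norm of the frame is nearly constant. Let $s$ be a section of $mN$ which vanishes to order exactly $p$ at $x$. Cauchy's inequality and the product formula, applied to a leading Taylor coefficient, give
$$
0\leq h(s)+m\,h_{\ol N}(x)+\lambda m/2+C'p,
$$
with $C'$ independent of $m$ and $s$. Hence all elements of $V_\lambda$ vanish at $x$ to order at least $cm$, for a fixed $c>0$.

On the other hand, nonzero sections of $lN$ vanish at $x$ to order $O(l)$. Take $l$ close to $c'm$ for a small $c'>0$, and take a section $s_0$ of $(m-l)N$ with $s_0(x)\neq0$. Then $s_0H^0(lN)$ meets $V_\lambda$ trivially, and its dimension is at least a constant times $m^n$. This contradiction proves Proposition \ref{limit}.

\appendix

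\section{Two lemmas on non-archimedean metrics}

We work at a finite place $v$, with the notation of the last section. All radii lie in $|\ol K_v^\times|$. By the implicit function theorem, there is an $r_0$ such that every $B(x,r)$ with $r\leq r_0$ is a polydisc of radius $r$.

The first lemma is an analogue of the regularization of Kiselman and Demailly. Zhang \cite{Zh3} uses a regularization of this kind over non-archimedean fields.

\begin{lem}\label{regularize}
\begin{enumerate}[(1)]
\item For every $r>0$, there is an $r'>0$ such that the image in $X$ of every ball $B(x,r)$ contains a ball of radius $r'$.
\item Let $b,\eta>0$. For every small $r$, there is an $r'>0$ with the following property. Let $\psi=\frac1m\log\max_i\|s_i\|$, where the $s_i$ are sections of $m\ol D_0$, and assume that $|\psi|\leq b$. Then there is a function $\wt\psi$ such that $(\ol D_0+\eta\ol A)(\wt\psi)$ is semipositive on $\wt X$, and
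$$
\sup_{B(x,r')}\psi\leq\wt\psi(x)\leq\sup_{B(x,r)}\psi\quad\text{for all }x.
$$
\end{enumerate}
\end{lem}

\begin{proof}
After scaling, $D$ and $A$ are line bundles with frames of norm $1$ on each $B(x,r_0)$. Consider the bundle of invariant vector fields on the $\mathbb G_m^2$-torsor of $(D,A)$. Its twist by some multiple $pA$ is generated by finitely many global sections $\partial_i$. They act as first order differential operators from $mD+lA$ to $mD+(l+p)A$. For a word $w$ of length $|w|$, let $\partial_w$ be the corresponding composite. There is a constant $C\geq1$ such that, for all small $r$ and all sections $s$ of $mD$,
\begin{equation}\label{cauchy}
\|\partial_ws(x)\|\leq(C/r)^{|w|}\sup_{B(x,r)}\|s\|,\qquad
\sup_{B(x,r)}\|s\|\leq\max_w\,(Cr)^{|w|}\|\partial_ws(x)\|.
\end{equation}
The first is Cauchy's inequality, and it holds for all $r\leq r_0$. The integers $m$ and $l$ which occur in the operators do no harm, since their absolute values are at most $1$. For the second, the coordinate derivatives on $B(x,r_0)$ are combinations of the $\partial_i$ with uniformly bounded coefficients. Apply Taylor's formula, using that $|j!|_v^{-1}$ grows at most exponentially in $j$.

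For (1), take a nonzero section $s$ of a multiple of $D$ which vanishes where $\wt X\to X$ is not an isomorphism. Finitely many of the $\partial_ws$ have no common zero. By \eqref{cauchy}, every $B(x,r)$ contains a point where $\|s\|\geq c$, with $c>0$ independent of $x$. On the set $\{\|s\|\geq c\}$, the inverse of $\wt X\to X$ is uniformly continuous. This proves (1).

For (2), put
$$
\wt\psi=\max\Big\{-b,\ \max_{i,\ |w|\leq\eta m/p}\frac1m\log\big((r/C)^{|w|}\|\partial_ws_i\|\big)\Big\}.
$$
This defines a semipositive metric on $D+\eta A$, and the upper bound follows from \eqref{cauchy}. For the omitted words, Cauchy's inequality on $B(x,r_0)$ gives
$$
(r/C)^{|w|}\|\partial_ws_i(x)\|\leq(r/r_0)^{\eta m/p}e^{bm}\leq e^{-bm},
$$
once $r$ is small in terms of $b$ and $\eta$. So including them would not change $\wt\psi$. The lower bound follows from \eqref{cauchy} with $r'=r/C^2$.
\end{proof}

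The second lemma is proved by Richberg's method of gluing.

\begin{lem}\label{descent}
Let $Y\to W$ be a surjective morphism of reduced projective schemes over $K_v$. Let $\ol D_0$ on $W$ and $\ol A$ on $Y$ be ample line bundles with Fubini--Study metrics. Let $\varphi$ be a continuous function on $W^\an$ such that $(\ol D_0+\eta\ol A)(\varphi)$ is semipositive on $Y$ for all $\eta>0$. Then $\ol D_0(\varphi)$ is semipositive on $W$.
\end{lem}

\begin{proof}
The hypothesis passes to closed subsets of $W$, so we use induction on $\dim W$. Replace $Y$ by a disjoint union of subvarieties, each generically finite over one component of $W$. For some $p$, the line bundle $pD-A$ has a section $\sigma$ which is nonzero on every component of $Y$.

Approximate $(\ol D_0+\eta\ol A)(\varphi)$ by Fubini--Study metrics, and multiply their sections by powers of $\sigma$. We obtain functions $\chi_\eta=\frac1m\log\max\|s_i\|$, with $s_i\in H^0(Y,mD)$. As $\eta\to0$, we have $\chi_\eta\leq\varphi+o(1)$ everywhere, and $\chi_\eta\to\varphi$ locally uniformly where $\sigma\neq0$.

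The coefficients $a_j$ of the characteristic polynomial of $s_i$ are sections of $jmD$ on the normalization of $W$. Where $Y\to W$ is finite and flat, $\max_j\|a_j\|^{1/j}$ is the maximum of $\|s_i\|$ on the fiber. Take large powers of the $a_j$, and multiply them by a fixed section of the conductor. This gives functions $\chi_\eta$ of the same form on $W$. They satisfy $\chi_\eta\leq\varphi+o(1)$, and they converge locally uniformly to $\varphi$ outside a fixed nowhere dense Zariski closed subset $\Sigma$.

Let $\epsilon>0$. By induction, a Fubini--Study function on $\Sigma$ is strictly within $\epsilon$ of $\varphi$. It extends to a Fubini--Study function $\chi'$ on $W$, and $|\chi'-\varphi|<\epsilon$ on an open neighborhood $U$ of $\Sigma^\an$. Choose a smaller open neighborhood $U'$ whose closure lies in $U$. Choose $\eta$ so that $\chi_\eta<\varphi+\epsilon$ everywhere, and $\chi_\eta>\varphi-\epsilon$ outside $U'$. Define
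$$
\chi=\max(\chi_\eta,\chi'-2\epsilon)\ \text{ on }U,\qquad
\chi=\chi_\eta\ \text{ outside }U'.
$$
The two definitions agree on the overlap, and $|\chi-\varphi|\leq3\epsilon$. For $\epsilon\in\QQ\log|K_v^\times|$, the metric $\ol D_0(\chi)$ is piecewise $\QQ$-linear and locally semipositive. So it is a semipositive model metric \cite{GM}. Let $\epsilon\to0$.
\end{proof}

\end{document}
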